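# The funnel problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A funnel section is the set of values at time 1 of all solutions of a continuous initial value problem. We determine the funnel sections of planar equations: they are exactly the plane continua that are continuous images of $R_\delta$-sets. In particular, the property is topological, and every Jordan curve has it. This solves Pugh's funnel problem in dimension two and answers questions of Pugh and Wu. In every dimension $m$, we show that each Peano continuum in $\mathbb R^m$ is a funnel section in $\mathbb R^m$. The vector fields can have any concave modulus of continuity for which Osgood's uniqueness criterion fails.

## 1. Introduction

A set $K\subset\mathbb R^m$ is a *funnel section in $\mathbb R^m$* if there are a point $p$ and a continuous, compactly supported $f:[0,1]\times\mathbb R^m\to\mathbb R^m$ with
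$$K=\{y(1):\ y'=f(t,y),\ y(0)=p\}.$$
The funnel problem, studied by Pugh [P1, P2], asks which sets arise in this way.

### Previous results

Kneser [Kn] proved that a funnel section is a continuum, that is, nonempty, compact and connected. Aronszajn [A] proved that the space of solutions is an *$R_\delta$-set*: it is homeomorphic to a decreasing intersection of compact absolute retracts.

Pugh [P2] showed that a spiral together with its limit circle is not a funnel section. He also showed that compact connected piecewise smooth polyhedra are funnel sections, as are continua whose complement is diffeomorphic to $\mathbb R^m\setminus\{0\}$.

Pugh and Wu [PW] proved that a Jordan curve is a planar funnel section if some smooth arc pierces it. They showed that the generic Jordan curve cannot be pierced by any rectifiable arc, although some such curves are funnel sections. They also proved that a Peano continuum in $\mathbb R^m$, or a connected union of two funnel sections in $\mathbb R^m$, is a funnel section in $\mathbb R^{m+1}$. Burkart [B] later constructed a Jordan curve that meets every crossing rectifiable arc in positive length.

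The following questions are stated in [PW] and, to my knowledge, have remained open.

* Is every Jordan curve a funnel section in the plane?
* Is being a funnel section a topological property, or does it depend on the embedding?
* Is a connected union of two funnel sections a funnel section in the same dimension?

### New results

Identify $\mathbb R^2$ with $\mathbb C$.

**Theorem A.** *For a continuum $K\subset\mathbb C$ the following are equivalent.*

1. *$K$ is a funnel section in the plane.*
2. *$K$ is a continuous image of an $R_\delta$-set.*
3. *For every $z\notin K$ there is a continuum $G\subset\mathbb C$ with $z+\exp G=K$.*
4. *For every $z\notin K$ and all $a,b\in K$ there is a continuum $G\subset\mathbb C$ with $\{a,b\}\subset z+\exp G\subset K$.*

Thus the unbounded winding in Pugh's spiral is the only obstruction. The new implication is (4)⇒(1). In surface dynamics, a set $G$ as in (3) is called a compact generator [JP].

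**Corollary.** *The following subsets of the plane are funnel sections in the plane:*

* *(a) every path-connected continuum, in particular every Jordan curve;*
* *(b) every continuous image of a funnel section in any $\mathbb R^m$;*
* *(c) every connected union of two planar funnel sections.*

*In particular, for plane continua the property is topological.*

For (a), lift a path from $a$ to $b$ and use (4). For (b), use Aronszajn's theorem and (2). For (c), take the two continua given by (3) and translate one by an element of $2\pi i\mathbb Z$ so that they meet.

**Theorem B.** *Let $Z$ be a nonempty compact metric space and let $\gamma:Z\times[0,1]\to\mathbb R^m$ be continuous, with $\gamma(\cdot,0)$ constant. Then the image of $\gamma$ is a funnel section in $\mathbb R^m$. In particular, every Peano continuum and every contractible compact set in $\mathbb R^m$ is a funnel section in $\mathbb R^m$.*

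**Theorem C.** *Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, increasing and concave, with $\omega(0)=0$ and $\int_0^1dr/\omega(r)<\infty$. In Theorems A and B one can choose $f$ with*
$$|f(t,x)-f(t,y)|\le C\,\omega(|x-y|).$$

For example, $f$ can be Hölder in space with every exponent less than 1. Theorem C is sharp: if the integral diverges, solutions are unique by Osgood's theorem [O]. We do not decide whether condition (2) is sufficient when $m\ge3$.

### Method

A continuous field can crush a ball to a point and release it again, which connects every point of the ball to every other. While the ball is tiny, any motion inside it costs almost nothing, as in Alexander's trick. So a small perturbation replaces this crude motion by any finer one. Baire's theorem then reduces the construction of a funnel to a topological refinement problem (§3). In the plane we solve that problem by a version of Birkhoff's curve shortening (§§4–5).

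The use of collapsing flows and of concatenation comes from [P2, PW].

## 2. Vector fields

Fix $\omega$ as in Theorem C. Monotonicity and concavity give
$$\min\Big(1,\frac r\lambda\Big)\le\frac{\omega(r)}{\omega(\lambda)},\qquad \frac{\lambda}{\omega(\lambda)}\le\int_0^\lambda\frac{dr}{\omega(r)}\longrightarrow0\quad(\lambda\to0).\tag{2.1}$$
For a compact time interval $I$ and $f:I\times\mathbb R^m\to\mathbb R^m$, put
$$\|f\|=\sup|f|+\sup_{t,\ x\ne y}\frac{|f(t,x)-f(t,y)|}{\omega(|x-y|)}.$$
A *field* is a continuous, compactly supported $f$ that vanishes at both ends of $I$ and is a $\|\cdot\|$-limit of bounded functions that are Lipschitz in $x$, uniformly in $t$. "Support" refers to the space variable. All our constructions produce fields, so Theorem C needs no separate proof.

The fields on $I$ supported in a given compact set form a Banach space. Fields can be rescaled affinely in time, reversed in time, concatenated, and pushed forward by diffeomorphisms of $\mathbb R^m$. Each fixed operation of this kind is continuous in norm on these spaces.

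The *relation* $R_f$ of a field is the set of pairs (initial value, final value) of its solutions on $I$. Concatenation composes relations, and time reversal inverts them. We use three facts.

**(F1)** If $f_n\to f$ and $(x_n,y_n)\in R_{f_n}$ converges to $(x,y)$, then $(x,y)\in R_f$. This follows from the Arzelà–Ascoli theorem.

**(F2)** If $L$ is a continuum, so is $R_f(L)$. This follows from Kneser's theorem and (F1).

**(F3)** If $u$ is a field and $u_\lambda(t,x)=\lambda u(t,x/\lambda)$, then $\|u_\lambda\|\to0$ as $\lambda\to0$.

For bounded Lipschitz $u$, (F3) follows from (2.1). The general case follows by approximation, since concavity gives $\|u_\lambda\|\le\|u\|$ for $\lambda\le1$.

**Lemma 1.** *Let $h_a:\mathbb R^m\to\mathbb R^m$, $0\le a\le1$, be the identity for $a=0$ and outside a fixed compact set $W$. Suppose that $\partial_ah_a(x)$ is continuous in $(a,x)$ and uniformly Lipschitz in $x$. Suppose also that for $a<1$ the map $h_a$ is a homeomorphism with $\operatorname{Lip}(h_a^{-1})\le C/(1-a)$. Then the graph of $h_1$ is the relation of a field supported in $W$.*

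*Proof.* Let $\kappa=\int_0^1dr/\omega(r)$, and define $\alpha:[0,1]\to[0,1]$ by $\int_{1-\alpha(s)}^1dr/\omega(r)=\kappa s$. Then $\alpha'=\kappa\,\omega(1-\alpha)$. Put $b(t)=3t^2-2t^3$ and $a=a(t)=\alpha(b(t))$. Define
$$v(t,x)=a'(t)\,(\partial_ah_a)(h_a^{-1}(x))\quad(t<1),\qquad v(1,x)=0.$$
By (2.1) with $\lambda=1-a$,
$$\|v(t,\cdot)\|\le C'\,b'(t).\tag{2.2}$$
Also, $v$ is uniformly Lipschitz in $x$ for $t$ bounded away from $1$. Hence $v$ is a field. On $[0,1)$ its solutions are unique and are given by $t\mapsto h_{a(t)}(x)$. They extend to solutions on $[0,1]$ ending at $h_1(x)$. ∎

Choose a smooth nonincreasing $\chi:[0,\infty)\to[0,1]$ with $\chi^{-1}(1)=[0,1]$ and $\chi^{-1}(0)=[2,\infty)$. Lemma 1 applies to $h_a(x)=(1-a\chi(|x|))x$. The resulting field $v$ collapses the closed unit ball to a point and identifies no other points. Let $\beta_0$ be the field on $[0,3]$ obtained by concatenating $v$, the zero field, and the reverse of $v$.

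A *ball* $B$ is the image of the closed unit ball under a diffeomorphism $\Phi$ of $\mathbb R^m$. A *blur* of $B$ is a field $\Phi_*\beta_0$ for such a $\Phi$, possibly rescaled in time. Its relation is
$$\{(x,x):x\in\mathbb R^m\}\ \cup\ (B\times B).$$
Its support contains $B$ and can be chosen inside any neighborhood of $B$.

**Lemma 2.** *Let $\beta$ be a blur of $B$, let $u$ be a field supported in $B$, and let $\varepsilon>0$. There is a field $w$, whose relation is the graph of a diffeomorphism $\psi$, with the following property. The concatenation of $w$, $\psi_*u$ and the reverse of $w$, run on the three thirds of the time interval of $\beta$, is within $\varepsilon$ of $\beta$. It is supported in the support of $\beta$, and its relation is $R_u$.*

*Proof.* We may assume $\beta=\beta_0$. In the construction of $v$, replace $b$ by $\tilde b(t)=\int_0^t\zeta b'$, where $0\le\zeta\le1$ is smooth, equals $1$ on $[0,1-\delta]$, and vanishes near $1$. Call the resulting field $w$. Estimate (2.2) holds for $w$ too, so $\|w-v\|\to0$ as $\delta\to0$.

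The relation of $w$ is the graph of the diffeomorphism $\psi=h_{1-\lambda}$, where $\lambda>0$ tends to $0$ with $\delta$. On $B$ we have $\psi(x)=\lambda x$. So $\psi_*u=u_\lambda$, which tends to $0$ by (F3). Finally, the relation of the concatenation is $\psi^{-1}\circ(\psi R_u\psi^{-1})\circ\psi=R_u$. ∎

## 3. The refinement principle

It is convenient to run time backwards. A field $f$ *links* a compact set $A$ to a compact set $A'$ if
$$R_f^{-1}(A')=A.$$
Links can be concatenated. If $K$ can be linked to a point, then time reversal shows that $K$ is a funnel section. For a map $h_1$ as in Lemma 1, which is necessarily onto, each of $A$ and $h_1^{-1}(A)$ can be linked to the other.

A *step* is a triple $(A,A',B)$, where $B$ is a ball and $A,A'$ are compact sets such that $A\setminus B=A'\setminus B$, and $A'$ meets $B$ if $A$ does.

Let $\mathcal S$ be a class of steps. An *$\mathcal S$-plan* from $A$ to $A'$ is a finite sequence $A=A_0,\dots,A_n=A'$ together with, for each $i$, one of the following:

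* a field linking $A_{i-1}$ to $A_i$;
* a ball $B_i$ with $(A_{i-1},A_i,B_i)\in\mathcal S$.

A *realization* of the plan is a concatenation, over any partition of a time interval, of these fields and of blurs of these balls. All realizations of a plan have the same relation $R$, and the definitions give
$$A\subset R^{-1}(A').\tag{3.1}$$
The plan *clears* a set $L$ if $R(L)\cap A'=\emptyset$. It *lies in* an open set if its balls and the supports of its fields do.

Call $\mathcal S$ *refinable* if, for every $(A,A',B)\in\mathcal S$ and every continuum $L$ disjoint from $A$, some $\mathcal S$-plan from $A$ to $A'$ lies in $\operatorname{int}B$ and clears $L$.

**Proposition 3.** *If $\mathcal S$ is refinable and $(A,A',B)\in\mathcal S$, then some field links $A$ to $A'$.*

*Proof.* Add to $\mathcal S$ all images of its steps under diffeomorphisms of $\mathbb R^m$. It remains refinable. Fix a compact neighborhood $W$ of $B$. Let $\mathcal G$ be the set of realizations on $[0,1]$, supported in $W$, of $\mathcal S$-plans from $A$ to $A'$. Its closure $\overline{\mathcal G}$ is a nonempty complete metric space. By (F1), every $f\in\overline{\mathcal G}$ satisfies (3.1).

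For a continuum $L$ disjoint from $A$, put
$$O_L=\{f\in\overline{\mathcal G}:R_f(L)\cap A'=\emptyset\}.$$
This set is open by (F1). We show that it is dense.

Let $f\in\mathcal G$ realize a plan $A_0,\dots,A_n$, and let $\varepsilon>0$. Starting from $L_0=L$, we treat the constituents of $f$ in order and obtain continua $L_i$ disjoint from $A_i$.

If the $i$th constituent is a link $g$, keep it and put $L_i=R_g(L_{i-1})$.

If it is a blur of $B_i$, choose a plan from $A_{i-1}$ to $A_i$ that lies in $\operatorname{int}B_i$ and clears $L_{i-1}$. Let $u$ be a realization of this plan supported in $B_i$. Replace the blur by the concatenation from Lemma 2, and put $L_i=R_u(L_{i-1})$. The replacement again realizes an $\mathcal S$-plan. That plan consists of a link from $A_{i-1}$ to $\psi(A_{i-1})$, the $\psi$-image of the chosen plan, and a link from $\psi(A_i)$ to $A_i$.

In both cases $L_i$ misses $A_i$, and it is a continuum by (F2). The resulting field belongs to $\mathcal G\cap O_L$ and is within $\varepsilon$ of $f$. This proves density.

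Write $\mathbb R^m\setminus A$ as a countable union of closed round balls $L$. By Baire's theorem, some $f$ lies in all the corresponding $O_L$. For this field, $R_f^{-1}(A')=A$. ∎

**Proof of Theorem B.** Let $\mathcal S$ consist of all steps $(A,A',B)$ of the form
$$A=A'\cup\gamma(Z\times[0,1]),\qquad \gamma(Z\times\{0\})\subset A',\qquad\gamma(Z\times[0,1])\subset\operatorname{int}B,$$
where $Z$ is any nonempty compact metric space and $\gamma$ is continuous.

Given such a step, let $L$ be a continuum disjoint from $A$. Cover $Z$ by finitely many nonempty closed sets $Z_i$. By uniform continuity, if these sets are small and $n$ is large, then each set
$$\gamma\big(Z_i\times[\tfrac{j-1}n,\tfrac jn]\big)$$
lies in the interior of a round ball contained in $\operatorname{int}B\setminus L$.

Add these sets to $A'$ one at a time, in order of increasing $j$. Read backwards, this is an $\mathcal S$-plan from $A$ to $A'$. Its balls miss $L$, so it clears $L$. Thus $\mathcal S$ is refinable.

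Proposition 3, applied with $A'$ a point and $B$ large, links the set in Theorem B to a point. Peano continua are covered by the Hahn–Mazurkiewicz theorem. For a contractible compact set, take $\gamma$ to be a contraction run backwards. ∎

This already settles the question about Jordan curves. The rest of the paper proves Theorem A.

## 4. Modifying a plane continuum inside a disc

A *disc* is a closed Jordan domain with piecewise smooth boundary. Discs with smooth boundary are balls. We use the following standard facts; see [Ku, N].

**(P1)** If no component of a compact metric space $X$ meets both of the closed sets $F_0,F_1$, then $X$ is a disjoint union of compact sets $X_0\supset F_0$ and $X_1\supset F_1$. Hence lying in the same component is a closed relation. Also, if a continuum $A$ is not contained in a disc $S$, then every component of $A\cap S$ meets $\partial S$.

**(P2)** The complementary components of a plane continuum have connected boundaries, and the bounded ones are simply connected. Two disjoint plane continua are separated by a smooth Jordan curve.

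**(P3)** Let $X$ be a compact subset of a disc $S$, and let $a,b\in\partial S$ divide $\partial S$ into open arcs $I,J$. If $a,b\notin X$, they are joined by a path in $S\setminus X$ if and only if no component of $X$ meets both $I$ and $J$. If $a,b\in X$, they lie in one component of $X$ if and only if no path in $S\setminus X$ joins $I$ to $J$.

**Lemma 4.** *Let $F,X,X'$ be compact plane sets with $F\cap X\subset X'$. Suppose that any two points of $F\cap X$ in one component of $X$ lie in one component of $X'$. Then any two points of $F$ in one component of $F\cup X$ lie in one component of $F\cup X'$.*

*Proof.* A partition of $F\cup X'$ into two compact sets induces a partition $F=F_0\sqcup F_1$. No component of $X$ meets both $F_0$ and $F_1$. By (P1), this partition of $F$ extends to a partition of $F\cup X$ into two compact sets. The assertion follows from (P1). ∎

### Types

For a compact set $A$ and a disc $S$, the *pieces* of $A$ in $S$ are the components of $S\setminus A$. A *hole* is a piece that misses $\partial S$. Equivalently, it is a component of $\mathbb C\setminus A$ contained in $S$.

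Now let $A$ be a continuum not contained in $S$. By (P2), the boundary of a hole lies in one component $C$ of $A\cap S$; we say that the hole *belongs to* $C$. Let $n(C)\in\{0,1,\dots,\infty\}$ be the number of holes belonging to $C$. Call the nonempty set $C\cap\partial S$ the *trace* of $C$.

The *type* of $A$ in $S$ is the set of all pairs $(C\cap\partial S,\ n(C))$. When two continua have the same type, components with the same trace are called *partners*. Write
$$A\sim_SA'$$
if the continua $A,A'$ agree outside $\operatorname{int}S$ and have the same type in $S$.

By Lemma 4, replacing $A\cap S$ by a compact subset of $S$ whose components have the same traces always yields a continuum.

Suppose $A\sim_SA'$. By (P3), two points of $\partial S\setminus A$ are joined in $S\setminus A$ exactly when they are joined in $S\setminus A'$. A path avoiding $A$ with endpoints outside $\operatorname{int}S$ has, after a small perturbation, finitely many excursions into $\operatorname{int}S$. We can replace each by a path in $S\setminus A'$ with the same endpoints. We call this *exchanging excursions*.

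**Lemma 5.** *Suppose $A\sim_SA'$, and let $S_1\supset S$ be a disc not containing $A$. Then two points of $S_1\setminus(A\cup\operatorname{int}S)$ lie in one piece of $A$ in $S_1$ exactly when they lie in one piece of $A'$ in $S_1$. Moreover, $A\sim_{S_1}A'$.*

*Proof.* Exchanging excursions proves the first statement.

Put $F=(A\cap S_1)\setminus\operatorname{int}S$. All components of $A\cap S_1$ and $A'\cap S_1$ meet $F$. By Lemma 4 they induce the same partition of $F$. So they correspond bijectively, with equal traces. Holes in $S$ contribute equally to corresponding components.

The remaining holes $H$ of $A$ and $H'$ of $A'$ in $S_1$ correspond bijectively through the equality $H\setminus\operatorname{int}S=H'\setminus\operatorname{int}S$. This set is nonempty, bounded and relatively open in the connected set $\mathbb C\setminus\operatorname{int}S$, so it has a relative boundary point. That point lies in $F\cap\partial H\cap\partial H'$. Hence $H$ and $H'$ belong to corresponding components. ∎

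### Tameness

For a path $\sigma$ avoiding $z$, let $\operatorname{osc}_z\sigma$ be the supremum minus the infimum of a continuous branch of $\arg(\sigma-z)$. We use the same notation if $\sigma$ meets $z$ only at its final point, which is then omitted.

A compact set $A$ is *tame in $S$* if, for every hole $H$ of $A$ in $S$ and every $z\in H$, there is $M<\infty$ such that:

* **(T1)** $\operatorname{osc}_z\sigma\le M$ for every path $\sigma$ in $S\setminus(A\cup H)$;
* **(T2)** every point of $H\setminus\{z\}$ is joined to $z$ by a path $\sigma$ in $H$ with $\operatorname{osc}_z\sigma\le M$.

**Lemma 6.**

*(i) A set that is tame in a disc is tame in every smaller disc.*

*(ii) Let $\Psi:S\to S'$ be a continuous surjection of discs, let $X'\subset S'$ be compact, and put $X=\Psi^{-1}(X')$. Suppose $\Psi:S\setminus X\to S'\setminus X'$ is an orientation-preserving homeomorphism. Then $X$ is tame in $S$ if and only if $X'$ is tame in $S'$.*

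*(iii) Let $S,B$ be discs with $S\subset\operatorname{int}B$. Suppose $A\not\subset B$ and $A\sim_SA'$. If $A$ is tame in $B$ and $A'$ is tame in $S$, then $A'$ is tame in $B$.*

*Proof.* Part (i) is immediate.

(ii) Holes correspond under $\Psi$, by invariance of domain. For $z$ in a hole, the nonvanishing function $(\Psi(x)-\Psi(z))/(x-z)$ has degree zero around $z$. So it has a continuous argument on $S\setminus\{z\}$, which is bounded outside each neighborhood of $z$. This transfers (T1) in both directions. It also transfers (T2): follow the transferred path until it first reaches a fixed small round disc about the target point, then continue radially.

The same argument, applied to a homeomorphism supported in a hole, shows that it suffices to check (T1) and (T2) at one point of each hole.

(iii) Let $H'$ be a hole of $A'$ in $B$. Choose $z'\in H'$, a hole $H$ of $A$ in $B$, and $z\in H$ as follows.

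* If $H'\not\subset S$, take $z=z'\in H'\setminus S$. This point lies in a hole $H$ by Lemma 5.
* If $H'\subset S$, it belongs to a component $C'$ of $A'\cap S$. Take a hole $H$ belonging to the partner $C$ of $C'$, and any $z\in H$, $z'\in H'$.

In both cases there is a bound $M'$ for $\operatorname{osc}_{z'}$ along all paths in pieces of $A'$ in $S$ other than $H'$. In the first case this holds because $z'\notin S$, and in the second by tameness in $S$. Also, $\arg\frac{x-z'}{x-z}$ has a bounded continuous branch $g$ on $\mathbb C\setminus\operatorname{int}S$.

Let $\sigma\subset S\setminus A$ and $\sigma'\subset S\setminus A'$ be paths from $a$ to $b$, where $a,b\in\partial S$. We claim that
$$\Delta_{\sigma'}\arg(\cdot-z')-\Delta_\sigma\arg(\cdot-z)=g(b)-g(a).\tag{4.1}$$
In the first case both sides vanish. In the second, close both paths by one path $\lambda$ that lies outside $S$ except at its ends. Take $x$ in the common trace of $C$ and $C'$. Then
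$$\operatorname{wind}(\sigma\lambda,z)=\operatorname{wind}(\sigma\lambda,x)=\operatorname{wind}(\sigma'\lambda,x)=\operatorname{wind}(\sigma'\lambda,z').$$
The outer equalities hold because $H\cup C$ and $H'\cup C'$ are connected and miss the respective loops. The middle one holds because $S\setminus\{x\}$ is simply connected. This proves (4.1).

Consequently, if a path $\tau$ avoiding $A$ and a path $\tau'$ avoiding $A'$ differ by exchanging excursions, then
$$\operatorname{osc}_{z'}\tau'\le\operatorname{osc}_z\tau+2M'+2\sup|g|.\tag{4.2}$$

For (T1), take a path in $B\setminus(A'\cup H')$. If it stays in $S$, its oscillation is at most $M'$. Otherwise remove its initial and final portions in $\operatorname{int}S$, at a cost of at most $2M'$. Exchanging excursions then gives a path in $B\setminus(A\cup H)$. Now apply (4.2) and (T1) for $A$.

Condition (T2) is part of the hypothesis if $H'\subset S$. If $H'\not\subset S$, each point of $H'\cap\operatorname{int}S$ can be joined to $\partial S$ within its piece, at a cost of at most $M'$. Each point of $H'\setminus\operatorname{int}S$ lies in $H$. Apply (T2) for $A$, exchange excursions, and use (4.2). ∎

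### Straightening

We replace each component by the convex hull of its trace, as in the theory of laminations. A Denjoy blow-up of the boundary makes room for the holes.

**Lemma 7.** *Let $A$ be a continuum not contained in the disc $S$. Identify $S$ with $[-1,1]^2$ by an orientation-preserving homeomorphism. There is a continuum $A_1\sim_SA$, tame in $S$, with the following properties.*

*(i) If two points of the left side lie in one component of $A\cap S$, they are joined by a path in $A_1\cap([-1,-\frac23]\times[-1,1])$. The symmetric statement holds for the right side.*

*(ii) If $(0,-1)$ and $(0,1)$ lie in one component of $A\cap S$, then $\{0\}\times[-1,1]\subset A_1$.*

*(iii) Each component of $A_1\cap S$ is a Peano continuum.*

We call $A_1$ a *straightening* of $A$ in $S$.

*Proof.* Let $D$ be the closed unit disc and $\rho:D\to[-1,1]^2$ the homeomorphism that stretches each radius linearly. For each of the countably many components $C$ with $n(C)>0$, choose a point $x_C\in\partial D\cap\rho^{-1}(C)$.

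Insert a short arc at each $x_C$, working separately on the left and right semicircles. This gives a continuous nondecreasing $\mu:\mathbb R\to\mathbb R$ with
$$\mu(\theta+2\pi)=\mu(\theta)+2\pi,\qquad|\mu(\theta)-\theta|<\tfrac1{100},\qquad\mu(\pm\tfrac\pi2)=\pm\tfrac\pi2,$$
whose circle map collapses one nondegenerate arc $I_C$ to each $x_C$ and makes no other identifications. Define $\Psi:D\to S$ by
$$\Psi(re^{i\theta})=\rho\big(re^{i((1-r)\theta+r\mu(\theta))}\big).$$
It is onto, and its only nontrivial fibers are the arcs $I_C$.

For every component $C$ of $A\cap S$, put
$$T_C=\partial D\cap\Psi^{-1}(C),\qquad\Gamma_C=\operatorname{conv}T_C,\qquad\Gamma=\bigcup_C\Gamma_C.$$
Disjoint continua in a disc cannot join alternating pairs of boundary points. So the sets $\Gamma_C$ are pairwise disjoint.

Each point of $\Gamma$ is a convex combination of three points of a single $T_C$. Since lying in one component is a closed relation, $\Gamma$ is compact. For the same reason, each partition of $A\cap S$ into two compact sets gives such a partition of $\Gamma$. Hence the $\Gamma_C$ are the components of $\Gamma$.

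The components of each $D\setminus\Gamma_C$ are convex, so the components of $D\setminus\Gamma$ are convex too. Each of the latter meets $\partial D$. Otherwise it would be an open convex set whose connected boundary lies in one $\Gamma_C$, and it would then be contained in $\Gamma_C$.

For each $C$ with $n(C)>0$, choose $n(C)$ open round discs whose closures are disjoint, lie in the interior of $\operatorname{conv}I_C$, and miss the vertical diameter. Let $X$ be $\Gamma$ with all these discs removed, and set
$$A_1=(A\setminus\operatorname{int}S)\cup\Psi(X).$$
A segment between two points of $X\cap\Gamma_C$ can be rerouted around the removed discs, increasing its length by a factor of at most $\pi/2$. So $X\cap\Gamma_C$ is a Peano continuum. The sets $\Psi(X\cap\Gamma_C)$ are the components of $A_1\cap S$, which proves (iii).

The component $\Psi(X\cap\Gamma_C)$ has the same trace as $C$. The holes of $A_1$ in $S$ are exactly the images of the removed discs. Thus $A_1$ is a continuum and $A_1\sim_SA$. All pieces of $X$ in $D$ are convex, so $X$ is tame in $D$. By Lemma 6(ii), $A_1$ is tame in $S$.

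For (i), choose $\Psi$-preimages of the two points that are not interior to any arc $I_C$. The chord between them lies in $X$. On its image, the first coordinate is at most $-\frac1{\sqrt2}+\frac2{100}<-\frac23$. For (ii), the vertical diameter lies in $X$, and $\Psi$ maps it onto $\{0\}\times[-1,1]$. ∎

## 5. Tame modifications are refinable

Let $\mathcal P$ be the class of triples $(A,A',B)$ such that:

* $B\subset\mathbb C$ is a ball;
* $A,A'$ are continua, not contained in $B$ and tame in $B$;
* $A\sim_SA'$ for some disc $S\subset\operatorname{int}B$.

These triples are steps: if $A$ meets $B$, then it meets $\partial B$, where it agrees with $A'$. The class $\mathcal P$ is symmetric in $A,A'$ and invariant under orientation-preserving diffeomorphisms.

The next lemma is where tameness is used. In it, put
$$D=\{|x|\le1\},\quad S=\{|x|\le2\},\quad N=\{1\le|x|\le2\},\quad S_\pm=\{x\in N:|\arg(\pm x)|\le\tfrac{3\pi}4\},$$
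and let $B$ be a ball with $S\subset\operatorname{int}B$. Call a continuum $E\not\subset B$ *normalized* if:

* $E$ is tame in $B$ and $E\cap D=\{1\}$;
* $0$ lies in a hole of $E$ in $S$;
* the points $1$ and $2$ lie in one component of $E\cap S$.

By Lemmas 4–6, straightening in $S_+$ or $S_-$ preserves these properties and the type in $S$.

**Lemma 8.** *Finitely many straightenings in $S_+$ and $S_-$ turn any normalized continuum $E$ into one that contains the segment $[1,2]$.*

*Proof.* Lift $E\cap N$ to a set $\tilde E$ in the strip $\mathbb R\times[1,2]$ with polar coordinates $(\theta,r)$. Put $a=(0,1)$ and $b=(0,2)$. For an integer $k\ge0$, consider the property
$$(\mathrm C_k)\qquad a\text{ and }b\text{ lie in one component of }\tilde E\cap\{|\theta|\le k\pi+\tfrac\pi2\}.$$

*Property $(\mathrm C_k)$ holds for large $k$.* Let $H$ be the hole containing $0$, and let $C$ be the component of $E\cap S$ containing $1$ and $2$. The set $\Sigma=[0,1]\cup C\cup[2,\infty)$ is closed, connected and unbounded. So $\arg$ has a continuous branch on $\mathbb C\setminus\Sigma$.

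This branch is bounded on $\partial D\setminus\{1\}$. By (T2), with paths stopped when they reach $D$, it is bounded on $H\cap N$. Together with (T1), this gives a bound $M$ for the oscillation of $\theta$ along all paths in the strip that avoid $\tilde E$.

Suppose $k\pi>M$ and $(\mathrm C_k)$ fails. Apply (P3) to the rectangle $|\theta|\le k\pi+\pi/2$. There is a path avoiding $\tilde E$ that joins a boundary point with $\theta<0$ to a boundary point with $\theta>0$. By the choice of $k$, its endpoints lie on the lines $r=1$ or $r=2$. They lie on the same line, since $H$ does not meet $\partial S$.

The projected path can therefore be closed up in $D\setminus[0,1]$, or through $\{|x|>2\}\setminus[2,\infty)$. The resulting loop avoids $\Sigma$, so it has winding number zero about $0$. Hence the two endpoints have their $\theta$-coordinates in the same interval $(2\pi j,2\pi(j+1))$. This contradicts their opposite signs.

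*For $k\ge1$, one straightening turns $(\mathrm C_k)$ into $(\mathrm C_{k-1})$.* Take the sector $S_\pm$ centered at the angle $k\pi$. Identify it with the square so that the first coordinate is $(\theta-k\pi)/(3\pi/4)$. Let $E_1$ be a straightening of $E$ in this sector.

Let $U$ be the union of the disjoint lifts of the sector centered at $-k\pi,-k\pi+2\pi,\dots,k\pi$. Put
$$F=\big(\tilde E\cap\{|\theta|\le k\pi-\tfrac{3\pi}4\}\big)\setminus\operatorname{int}U,\qquad X=\tilde E\cap U,\qquad X'=\tilde E_1\cap U\cap\{|\theta|\le k\pi-\tfrac\pi2\},$$
where the interior is taken in $\mathbb R^2$.

These sets satisfy the hypotheses of Lemma 4. In the intermediate lifts this follows from equality of types. In the two extreme lifts, $F$ meets only the side facing $\theta=0$, and Lemma 7(i) applies.

Now $a,b\in F$, and
$$F\cup X\supset\tilde E\cap\{|\theta|\le k\pi+\tfrac\pi2\},\qquad F\cup X'\subset\tilde E_1\cap\{|\theta|\le k\pi-\tfrac\pi2\}.$$
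So $E_1$ satisfies $(\mathrm C_{k-1})$.

After finitely many straightenings $(\mathrm C_0)$ holds. One more straightening in $S_+$ then produces the segment $[1,2]$, by Lemma 7(ii). ∎

**Proposition 9.** *The class $\mathcal P$ is refinable.*

*Proof.* Let $(A,A',B)\in\mathcal P$, with $A\sim_SA'$, and let $L$ be a continuum disjoint from $A$. By Lemma 5 we may enlarge $S$ within $\operatorname{int}B$ and assume that it is smooth.

If $\varphi$ is the end map of a smooth isotopy supported in $\operatorname{int}S$, then a field with relation $\varphi$ links $A$ to $\varphi(A)$. Moreover, $\varphi(A)\sim_SA$, and $\varphi(A)$ is tame in $B$. We may therefore begin our plan with such links, replacing $(A,L)$ by $(\varphi(A),\varphi(L))$. We call this *moving* $(A,L)$.

**Case 1: $L$ does not lie in a hole of $A$ in $S$.**

Enlarge $L$ by an arc in $\mathbb C\setminus A$ so that it has a point outside $S$. Choose a smooth Jordan curve $J$, transverse to $\partial S$, that separates $L$ from $A$. Both sets have points outside $S$, so $J\not\subset S$. Thus $J\cap S$ consists of finitely many disjoint crosscuts, which divide $S$ into subdiscs.

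We can move $(A,L)$, carrying $J$ along, so that $A$ and $A'$ have the same type in each subdisc. Indeed, take one crosscut $\kappa$. By (P3) there is a smooth crosscut $\kappa'$ that avoids $A'$ and agrees with $\kappa$ near its endpoints. A smooth isotopy supported in $\operatorname{int}S$ carries $\kappa$ to $\kappa'$. After this move, $\kappa'$ avoids both continua. Each component, together with its holes, lies on the side of $\kappa'$ determined by its trace. So the types agree on both sides. Repeat inside the two subdiscs with the remaining crosscuts.

The subdiscs on the same side of $J$ as $L$ miss $A$, and hence miss $A'$. The other subdiscs $S_1,\dots,S_n$ are pairwise disjoint and miss $L$. Put
$$A_0=A,\qquad A_i=(A_{i-1}\setminus S_i)\cup(A'\cap S_i).$$
Then $A_{i-1}\sim_{S_i}A_i$ and $A_n=A'$. Each $A_i$ is tame in $B$, by Lemma 6(i) and (iii).

Choose balls $B_i\subset\operatorname{int}B\setminus L$ with $S_i\subset\operatorname{int}B_i$. This gives a $\mathcal P$-plan whose relation fixes every point of $L$. Since $L$ misses $A$ and all the $S_i$, it misses $A'$. So the plan clears $L$.

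**Case 2: $L$ lies in a hole $H$ of $A$ in $S$.**

Choose a hole $H'$ of $A'$ such that $H$ and $H'$ belong to partner components. Enlarge $S$ slightly so that $\overline H,\overline{H'}\subset\operatorname{int}S$. These holes still belong to partners.

There is a closed round disc that lies in $H$ except for one boundary point on $A$. To find it, take the largest open disc in $H$ about a chosen point, and shrink it towards a point of contact with $A$. Choose a similar disc for $H'$.

Since $H$ is diffeomorphic to the plane, an isotopy supported in $H$ carries $L$ into the interior of the first disc. A further move carries the first disc to the second and matches their contact points. After a smooth orientation-preserving change of coordinates, we may assume that this common disc is $D$, that the contact point is $1$, that $S=\{|x|\le2\}$, and that $2$ lies in the common trace of the partners. Then $A$ and $A'$ are both normalized, and $L\subset\operatorname{int}D$.

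Apply Lemma 8 to both continua. We get normalized continua $A_*\sim_SA'_*$ that contain $[1,2]$. Each sector $S_\pm$ lies in the interior of a ball in $\operatorname{int}B\setminus L$. So the straightenings give $\mathcal P$-plans from $A$ to $A_*$ and, by symmetry, from $A'_*$ to $A'$. Both lie in $\operatorname{int}B\setminus L$.

It remains to pass from $A_*$ to $A'_*$. We do this by opening the annulus along $[1,2]$.

Let $q:[-\pi,\pi]\to[-\pi,\pi]$ vanish on $[-\frac\pi2,\frac\pi2]$, fix $\pm\pi$, and be affine on the two remaining intervals. Let $\eta:[0,\infty)\to[0,1]$ be Lipschitz, with $\eta^{-1}(1)=[1,2]$ and support close to $[1,2]$. Lemma 1 applies to
$$h_a(re^{i\theta})=r\exp\big(i[\theta+a\eta(r)(q(\theta)-\theta)]\big),$$
and gives a field supported in $\operatorname{int}B\setminus L$. Put $c=h_1$. The nontrivial fibers of $c$ are arcs lying over the points of $[1,2]$.

We can link $A_*$ to $c^{-1}(A_*)$, and $c^{-1}(A'_*)$ to $A'_*$. Both preimages are continua, and they are tame in $B$ by Lemma 6(ii). We claim that
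$$c^{-1}(A_*)\sim_Qc^{-1}(A'_*),\qquad\text{where }Q=N\cap\{\operatorname{Re}x\le0\}.\tag{5.1}$$

The two sets agree outside $\operatorname{int}Q$. Indeed, $c$ maps that region into $[1,2]\cup(\mathbb C\setminus\operatorname{int}N)$, where $A_*$ and $A'_*$ agree.

To compare types, let $E$ be $A_*$ or $A'_*$. The map $c:Q\to N$ is onto. It glues the two straight sides of $Q$ along $[1,2]$ and is otherwise injective. These two sides lie in one component of $Q\cap c^{-1}(E)$. Otherwise (P3) would give a path in $N\setminus E$ joining the two boundary circles, although $0$ lies in a hole.

Consequently every partition of $Q\cap c^{-1}(E)$ into two compact sets descends to $E\cap N=E\cap S$. So the components of $Q\cap c^{-1}(E)$ are exactly the preimages in $Q$ of the components of $E\cap S$. Their traces are the preimages of the old traces, with the two straight sides added for the component containing $[1,2]$. Their holes correspond to the old holes, except that this component loses the hole containing $0$. The type of $c^{-1}(E)$ in $Q$ is therefore determined by the type of $E$ in $S$. This proves (5.1).

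The disc $Q$ lies in the interior of a ball in $\operatorname{int}B\setminus L$, so (5.1) gives a step in $\mathcal P$. We have built a plan
$$A,\ \dots,\ A_*,\ c^{-1}(A_*),\ c^{-1}(A'_*),\ A'_*,\ \dots,\ A'$$
lying in $\operatorname{int}B\setminus L$. Since $L\subset\operatorname{int}D$ misses $A'$, the plan clears $L$. ∎

## 6. Proof of Theorem A

**(1)⇒(2).** By Aronszajn's theorem the solution space is an $R_\delta$-set. Evaluation at time $1$ maps it continuously onto $K$.

**(2)⇒(3).** Let $g:Y\to K$ be continuous and onto, where $Y=\bigcap Y_n$ is a decreasing intersection of compact absolute retracts. Extend $g$ continuously to a map $Y_1\to\mathbb C$. For large $n$, the function $g-z$ does not vanish on the contractible space $Y_n$, so it has a continuous logarithm there. Let $G$ be the image of $Y$ under this logarithm.

**(3)⇒(4)** is trivial.

**(4)⇒(1).** After a translation we may assume $0\in K\subset\{\operatorname{Re}x\le0\}$. Choose $r$ with $K\subset\{|x|<r\}$, and put
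$$A=K\cup[0,3r],\qquad S=\{|x|\le r\},\qquad B=\{|x|\le2r\}.$$
Lemma 1 applies to
$$h_a(s+it)=s+it-a\,\max(0,1-|t|)\,\max(0,\min(s,6r-s)),$$
and $h_1^{-1}(K)=A$. So $K$ can be linked to $A$.

We check that $A$ is tame in $B$. Let $z$ lie in a hole $H$, and let $b$ be a point of $A$ nearest to $z$, so that $[z,b)\subset H$. By (4) there is a continuum $G$ such that $z+\exp G$ lies in $K$, contains $0$, and contains $b$ if $b\in K$.

Using the covering map $w\mapsto z+e^w$, attach to $G$ a lift of the ray $[0,\infty)$. Then attach a lift of the segment $(z,b]$. The resulting set $G^+$ lies in a horizontal strip $|\operatorname{Im}w|\le M$. It contains continua reaching arbitrarily far both to the left and to the right.

A path whose imaginary part oscillates by more than $2M+2\pi$ crosses some $2\pi i\mathbb Z$-translate of this strip. It must then meet the corresponding translate of $G^+$. Hence
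$$\operatorname{osc}_z\sigma\le2M+2\pi\quad\text{for every path }\sigma\text{ in }B\setminus(A\cup[z,b]).$$
This gives (T1). For (T2), follow any path in $H$ towards $z$ until it first meets $[z,b)$, and then follow that segment to $z$. So $A$ is tame in $B$.

Let $A'$ be a straightening of $A$ in $S$. By Lemma 6(iii), $(A,A',B)\in\mathcal P$. Propositions 3 and 9 give a field linking $A$ to $A'$.

Since $A\cap S$ is connected, Lemma 7(iii) shows that $A'\cap S$ is a Peano continuum. Hence so is $A'=(A'\cap S)\cup[r,3r]$. By the proof of Theorem B, $A'$ can be linked to a point.

Concatenating the three fields links $K$ to a point. Reversing time shows that $K$ is a funnel section. ∎
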